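\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pk}{\mathsf{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
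\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Toric degenerations of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study toric degenerations of K3 surfaces in the sense of Gross and Siebert.
Our main theorem shows that a polarized maximally unipotent degeneration of K3 surfaces has a projective toric model, after base change, if and only if a root system attached to its monodromy is of type $A$.
This decides the projective form of a conjecture of Gross in dimension two.
It holds whenever the generic Picard rank is at least $16$, and it fails for each smaller rank in every degree.
Finally, we prove that the configurations of singularities of projective toric degenerations of K3 surfaces are exactly the fiber configurations of semistable elliptic K3 surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
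\tableofcontents

\section{Introduction}

This article is about one-parameter families of K3 surfaces with maximally unipotent monodromy, also called {\em Type III degenerations}.
We ask when such a family has a model that is built from toric pieces.
The basic example is the pencil of quartic surfaces
\begin{equation}\label{eq:tetra}
x_0x_1x_2x_3+tG_4=0,
\end{equation}
with $G_4$ general.
Its central fiber is a union of toric surfaces glued along their boundaries, and the function $t$ is a monomial near each torus fixed point.
Families with these two properties are called {\em toric degenerations} (see Definition~\ref{def:toric}).
In~\cite{GS06,GS11}, Gross and Siebert introduced them in every dimension and made them the input of their construction of mirror pairs.
In~\cite{Gro05}, Gross showed that this construction recovers Batyrev--Borisov duality.
In~\cite[Conjecture 7.12]{Gro09}, he conjectured that every large complex structure limit is birational to a toric degeneration.
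The mirror construction also needs a relatively ample line bundle on the toric degeneration.
Hence, its scope is governed by the {\em projective} form of the conjecture.

Much is known about other models of Type III degenerations.
Kulikov, Persson, and Pinkham constructed semistable models with trivial canonical class~\cite{Kul77,PP81}.
These models always have non-toric components.
In~\cite{FS86}, Friedman and Scattone described their monodromy and periods.
In~\cite{Eng18,EF21,AET23}, Alexeev, Engel, Friedman, and Thompson encoded them by integral affine spheres.
Affine spheres also appear as limits of Ricci-flat metrics in the work of Gross and Wilson~\cite{GW00}, Kontsevich and Soibelman~\cite{KS06}, and Odaka and Oshima~\cite{OO21}.
Recently, Goncharov resolved a class of toric degenerations of K3 surfaces to log smooth ones and compared the resulting mirrors~\cite{Gon26}.

We determine which Type III degenerations have a projective toric model.
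Two comments on the formulation are in order.
First, Gross states his conjecture under a hypothesis of Morrison that is stronger than maximal unipotency.
We treat all maximally unipotent families, and we allow finite base change.
Second, the original statement does not ask for projectivity.
For K3 surfaces, the whole difficulty lies in projectivity: without it, a toric model exists after base change by a short argument (see Example~\ref{ex:nonproj}).

\subsection{Existence of projective toric models}

Let $(\cX,\cL)\to\dd$ be a polarized Type III degeneration.
After base change, the logarithm of the monodromy has the form $x\mapsto (x\cdot\lambda)\delta-(x\cdot\delta)\lambda$, where $\delta$ is primitive and isotropic.
The vector $\lambda$ and the class $\ell$ of $\cL$ lie in the lattice $\Lambda=\delta^\perp/\delta$, which is even and unimodular of signature $(2,18)$.
They span a positive definite plane. Thus,
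\[
R(\cX,\cL):=\{r\in\Lambda \mid r^2=-2 \text{ and } r\cdot\lambda=r\cdot\ell=0\}
\]
is a finite root system.
We say that a root system is {\em of type $A$} if it has no component of type $D$ or $E$.
Equivalently, it does not contain $D_4$.

\begin{theorem}\label{thm:main}
Let $(\cX,\cL)\to\dd$ be a polarized Type III degeneration of K3 surfaces.
The following conditions are equivalent:
\begin{enumerate}
\item after a finite base change, $(\cX,\cL)$ has a projective toric model; and
\item the root system $R(\cX,\cL)$ is of type $A$.
\end{enumerate}
\end{theorem}

In particular, the answer depends only on the monodromy and on the class of the polarization.
For fixed $\ell$, it is positive for all $\lambda$ outside a locally finite union of subspaces of codimension four.
Gross proposed to approach his conjecture by decomposing the base of a special Lagrangian fibration into polyhedra.
He pointed out that a special base need not have a suitable decomposition, and he remarked that the general base has one in the K3 case (see the discussion after~\cite[Conjecture 7.12]{Gro09}).
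Our proof that (2) implies (1) carries out this proposal, using the base of the elliptic K3 surface whose period plane is spanned by $\lambda$ and $\ell$.
It turns out that fibers of type $II$, $III$, and $IV$ cause no obstruction, while a single starred fiber rules out every projective toric model.

Next, we allow the polarization to change.

\begin{theorem}\label{thm:picard}
The following statements hold.
\begin{enumerate}
\item Every projective Type III degeneration of generic Picard rank at least $16$ is birational, after a finite base change, to a projective toric degeneration.
\item Let $d\geq 1$ and $1\leq\rho\leq 15$.
There is a projective Type III degeneration of K3 surfaces of degree $2d$ and generic Picard rank $\rho$ that is not birational to a projective toric degeneration after any finite base change.
\end{enumerate}
\end{theorem}

One counterexample is very close to~\eqref{eq:tetra}.
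It suffices to replace the four planes by a smooth cubic surface and a general tangent plane (see Example~\ref{ex:quartic}).

\subsection{Singularities of toric degenerations}

A toric degeneration of K3 surfaces fails to be locally toric at $24$ points of the central fiber, counted with multiplicity.
Let $n(C)$ be the number of these points on the double curve $C$.
The non-zero numbers $n(C)$ form a partition of $24$, which we call the {\em configuration} of the degeneration.
For instance, the configuration of~\eqref{eq:tetra} is $(4,4,4,4,4,4)$.
Our last theorem classifies the configurations.

\begin{theorem}\label{thm:partition}
Let $(\cX,\cL)$ be a projective toric degeneration of K3 surfaces.
Then $R(\cX,\cL)\simeq\bigoplus_{n(C)\geq 2}A_{n(C)-1}$.
Furthermore, a partition $(n_1,\dots,n_s)$ of $24$ is the configuration of a projective toric degeneration if and only if there is an elliptic K3 surface with a section whose singular fibers are $I_{n_1},\dots,I_{n_s}$.
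\end{theorem}

The latter partitions were listed by Miranda and Persson~\cite{MP89}.
They have at least six parts, and $112$ of them have exactly six.
As a consequence, we refine the well-known formula $\sum_E |E|\,|E^*|=24$ for reflexive polytopes of dimension three.
Here $|E|$ is the lattice length of the edge $E$, and $E^*$ is the dual edge.

\begin{corollary}\label{cor:reflexive}
For every three-dimensional reflexive polytope, there is an elliptic K3 surface with a section whose singular fibers are $I_{|E||E^*|}$, one for each edge $E$.
\end{corollary}

We end the introduction with an outline.
In Section~\ref{sec:prelim}, we recall periods, Kulikov surfaces, and affine spheres.
In Section~\ref{sec:kulikov}, we pass between toric degenerations and tropical spheres, and we obtain the obstruction.
In Section~\ref{sec:elliptic}, we construct tropical spheres from elliptic surfaces and prove Theorem~\ref{thm:main}.
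In Section~\ref{sec:applications}, we prove the remaining statements.
Section~\ref{sec:examples} contains examples and two questions.

\section{Preliminaries}\label{sec:prelim}

All spaces are complex analytic.
We write $\dd$ for a disk with coordinate $t$, which we shrink whenever necessary.
A {\em degeneration} is a proper flat morphism $\pi\colon\cX\to\dd$ whose fibers over $\dd^*$ are K3 surfaces with at worst Du Val singularities.
After shrinking, the minimal resolutions of these fibers form a smooth family.
Cohomology, periods, and Picard lattices always refer to this family.
The {\em generic Picard lattice} is that of a very general fiber.
A {\em polarization} is a relatively ample line bundle on $\cX$.
For the Torelli theorem, the surjectivity of the period map, and elliptic K3 surfaces, we refer to~\cite{Huy16}.

\subsection{Toric degenerations}

In this subsection, we spell out~\cite[Definition 4.1]{GS06} for surfaces.
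Given a lattice polygon $\sigma$, let $U_\sigma$ be the affine toric threefold of the cone over $\sigma\times\{1\}$.
Let $t_\sigma$ be the monomial given by the last coordinate.

\begin{definition}\label{def:toric}
A degeneration $\pi\colon\cX\to\dd$ is {\em toric} if $\cX$ is normal and:
\begin{enumerate}
\item the fiber $\cX_0$ is reduced, its normalization is a disjoint union of toric surfaces, and the conductor is the toric boundary;
\item the fiber $\cX_0$ has at worst double normal crossings away from the images of the torus fixed points, which we call {\em corners}; and
\item at each corner, the germ of $\pi$ is isomorphic to the germ of some $t_\sigma\colon U_\sigma\to\cc$ at the torus fixed point.
\end{enumerate}
A {\em projective toric model} of a polarized degeneration $(\cX,\cL)$ is a polarized toric degeneration $(\cX',\cL')$ with a birational map $\cX\dashrightarrow\cX'$ over $\dd$.
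We require this map to be an isomorphism over $\dd^*$ that identifies positive multiples of $\cL_t$ and $\cL'_t$.
\end{definition}

The components of $\cX_0$ may be non-normal.
Let $C$ be a double curve.
Away from the corners, $\cX$ is given locally along $C$ by
\begin{equation}\label{eq:edge}
xy=t^kf(z,t),\qquad f(z,0)\not\equiv 0.
\end{equation}
We let $n(C)$ be the total number of zeros of the functions $f(z,0)$ along $C$, counted with multiplicity.
For $t\neq0$ small, the singular points of $\cX_t$ come from the multiple zeros of $f(\cdot,t)$.
A zero of order $m$ gives a singularity of type $A_{m-1}$.

\subsection{Periods}

In this subsection, we recall the Hodge theory of a Type III degeneration with unipotent monodromy (see~\cite{FS86} and~\cite[Sections 3 and 4]{AE23}).
We keep the notation $\delta,\Lambda,\lambda,\ell$ from the introduction, and we call $(\Lambda,\lambda,\ell)$ the {\em triple} of $(\cX,\cL)$.
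We have $\lambda^2>0$, $\ell^2>0$, and $\lambda\cdot\ell=0$.
The pair $(\delta,\lambda)$ is defined up to a common sign.
A base change of degree $k$ multiplies $\lambda$ by $k$.
A class is monodromy invariant if and only if it is orthogonal to $\delta$ and $\lambda$.

Normalize the holomorphic $2$-form by $\Omega_t\cdot\delta=1$.
The {\em period} of the degeneration is the map
\[
\Psi\colon\dd^*\to\Hom(\Lambda,\cc^*),\qquad \Psi(t)(x)=\exp(2\pi i\,\Omega_t\cdot x).
\]
By the nilpotent orbit theorem, $\Psi(t)=t^\lambda u(t)$ with $u$ holomorphic on $\dd$.
Here $t^\lambda(x)=t^{\lambda\cdot x}$.
Note that $\Psi(t)(x)=1$ if and only if $x$ lifts to an integral $(1,1)$-class in $\delta^\perp$, and this lift is unique.

\begin{lemma}\label{lem:torelli}
Let $(\cX,\cL)$ and $(\cX',\cL')$ be polarized Type III degenerations.
Let $g\colon\Lambda\to\Lambda'$ be an isometry with $\Psi'(t)\circ g=\Psi(t)$ and $g(\ell)\in\qq_{>0}\ell'$.
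Then, after a finite base change, there is a birational map $\cX\dashrightarrow\cX'$ that is an isomorphism over $\dd^*$ and identifies positive multiples of $\cL_t$ and $\cL'_t$.
\end{lemma}

\begin{proof}
We may assume that $g(\ell)=\ell'$.
Fix $t$ and lift $g$ to an isometry $\tilde g$ of the K3 lattices with $\tilde g(\delta)=\delta'$.
The linear forms on $\delta'^\perp$ defined by $\tilde g(\Omega_t)$ and $\Omega_t'$ differ by an integral linear form on $\Lambda'$.
After composing $\tilde g$ with an Eichler transvection, they agree.
Then $\tilde g(\Omega_t)-\Omega'_t$ is a multiple of $\delta'$, and it vanishes as both vectors are isotropic.
By the uniqueness of $(1,1)$-lifts, $\tilde g$ matches the polarizations.
The Torelli theorem gives $(\cX_t,\cL_t)\simeq(\cX'_t,\cL'_t)$.
Thus, the relative space of polarized isomorphisms surjects onto $\dd^*$.
It is quasi-projective over $\dd$, so it has a meromorphic section after a finite base change.
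\end{proof}

\begin{lemma}\label{lem:families}
Let $\Lambda$ be even unimodular of signature $(2,18)$.
Let $\lambda,\ell\in\Lambda$ be orthogonal vectors of positive square, and let $u\in\Hom(\Lambda,\cc^*)$ satisfy $u(\ell)=1$.
Then, there is a Type III degeneration, polarized by a multiple of $\ell$, whose period is $t^{k\lambda}u$ for some $k\geq1$.
Its generic Picard lattice maps isomorphically onto $\lambda^\perp\cap\ker u$.
\end{lemma}

\begin{proof}
For $t$ small, $t^\lambda u$ defines a Hodge structure of K3 type on $U\oplus\Lambda$, where $U$ is the hyperbolic plane.
A fixed lift of $\ell$ has type $(1,1)$.
We get a holomorphic map from $\dd^*$ to a moduli space of polarized K3 surfaces.
By Borel's theorem~\cite{Bor72}, it extends to the Baily--Borel compactification.
Hence, it is induced by a projective family after a finite base change.
A class that has type $(1,1)$ along the whole family is orthogonal to $\delta$ and $\lambda$, as we see by expanding in powers of $\log t$.
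This gives the last statement.
\end{proof}

\subsection{Kulikov surfaces}

A {\em Kulikov surface} will mean a simple normal crossing surface $Y_0=\bigcup_v V_v$ with the following properties.
Its dual complex is a triangulation of $S^2$.
Each $V_v$ is rational, and the double curves on it form an anticanonical cycle $D_v$.
The two self-intersection numbers of each double curve $D_e$ add up to $-2$.
A {\em Kulikov model} is a degeneration $\cY\to\dd$ with $\cY$ smooth, $K_\cY\sim0$, smooth fibers over $\dd^*$, and a Kulikov surface as central fiber.

Let $\widetilde\Lambda$ be the group of tuples $\alpha=(\alpha_v)\in\bigoplus_v\Pic(V_v)$ whose two degrees on each $D_e$ agree.
We write $\alpha\cdot D_e$ for this degree, and we set $\alpha\cdot\beta=\sum_v\alpha_v\cdot\beta_v$.
Let $\xi_v\in\widetilde\Lambda$ be the class that equals $-D_v$ on $V_v$ and $V_v\cap V_w$ on each other component $V_w$.
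We use the following results of Friedman~\cite{Fri83} and Friedman and Scattone~\cite{FS86}; see also~\cite[Sections 3, 4, and 7]{AE23}.

\begin{theorem}\label{thm:FS}
Let $Y_0$ be a Kulikov surface with oriented dual complex.
\begin{enumerate}
\item Let $\cY$ be a Kulikov model with central fiber $Y_0$.
Then $H^2(\cY,\zz)=H^2(Y_0,\zz)$ is an extension of $\widetilde\Lambda$ by $\zz$, and the subgroup $\zz$ restricts to $\zz\delta$.
The induced map $\widetilde\Lambda\to\Lambda$ preserves products.
Its image is $\lambda^\perp$, and its kernel is spanned by the $\xi_v$.
\item There is a homomorphism $\psi\colon\widetilde\Lambda\to\cc^*$, the period of $Y_0$.
Changing the gluing along $D_e$ by $c\in\cc^*$ multiplies $\psi(\alpha)$ by $c^{\pm\alpha\cdot D_e}$.
The surface $Y_0$ is $d$-semistable if and only if $\psi(\xi_v)=1$ for all $v$.
\item If $Y_0$ is $d$-semistable, then it has a deformation over a polydisk with coordinates $(s,w)\in\cc\times\cc^{19}$, whose restriction to any arc through $0$ transverse to $\{s=0\}$ is a Kulikov model.
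Its period has the form $s^\lambda\Phi(s,w)$ with $\Phi$ holomorphic.
The map $w\mapsto\Phi(0,w)|_{\lambda^\perp}$ is a local isomorphism to $\Hom(\lambda^\perp,\cc^*)$, and it sends $0$ to $\psi$.
\end{enumerate}
\end{theorem}

We also use a theorem of Shepherd-Barron~\cite[Theorem 2]{SB83}: a line bundle on a Kulikov model that is nef on every fiber and has positive self-intersection on the fibers is semiample over $\dd$.

\subsection{Tropical spheres}

In this subsection, we introduce the combinatorial objects of the article.
An {\em affine structure} on a surface is an atlas with transition maps in ${\rm GL}_2(\zz)\ltimes\rr^2$.
We write $T$ for the local system of integral tangent vectors.
An orientation gives a pairing $\det$ on $T$.

A {\em focus-focus point of multiplicity $n$} is a singular point modelled on the origin of $\rr^2$ with the two charts
\begin{equation}\label{eq:ff}
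\begin{aligned}
&(w,z) &&\text{away from the ray } \{z=0,\ w\geq0\},\\
&(w+n\max(0,z),\,z) &&\text{away from the ray } \{z=0,\ w\leq0\}.
\end{aligned}
\end{equation}
The line $\{z=0\}$ is its {\em invariant line}.
We may move the singular point along this line, or split it into $n$ points of multiplicity one on this line.
These operations are the {\em nodal slides} of~\cite{Sym03}.
They change the affine structure only along the segment swept out.

\begin{definition}
A {\em tropical sphere} $B$ is an oriented $2$-sphere with:
\begin{enumerate}
\item an affine structure outside a finite set $\Delta$ of focus-focus points of multiplicity one;
\item a cell decomposition $\cP$ into convex polygons with rational slopes, such that each point of $\Delta$ is interior to an edge that runs along its invariant line; and
\item a rational number $\kappa_e>0$ for each edge $e$, such that $\sum\kappa_eu_e=0$ at every vertex, where the $u_e$ are the primitive outgoing vectors.
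\end{enumerate}
Polygons may have identifications on their boundaries.
We set $n_e=\#(e\cap\Delta)$.
We say that $B$ is {\em integral} if the polygons are lattice polygons, the $\kappa_e$ are integers, $\Delta$ consists of lattice points, and $\cP$ is refined by a unimodular triangulation that is a simplicial complex.
We always fix one such triangulation.
\end{definition}

The last requirement is met after a sufficiently large dilation.

A {\em twisted cycle} $\gamma$ is an oriented graph in $B\setminus\Delta$ with a flat section $\xi$ of $T$ on each edge, such that the signed sum of the $\xi$ vanishes at each vertex.
Twisted cycles represent the classes of $H_1(B\setminus\Delta,T)$.
This group has a symmetric product $\gamma\cdot\gamma'$, given by the sum of $\pm\det(\xi,\xi')$ over the oriented intersection points.
It also has two linear forms
\[
\pa(\gamma)=\int_\gamma\det(\xi,db)
\qquad\text{and}\qquad
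\pk(\gamma)=\sum\kappa_e\det(u_e,\xi).
\]
Here $b$ is the position in an affine chart.
The sum runs over the points where $\gamma$ crosses an edge $e$, and $u_e$ is the primitive vector along $e$ with $\det(u_e,\dot\gamma)>0$.

\begin{definition}\label{def:rep}
A tropical sphere $B$ {\em represents} a triple $(\Lambda,\lambda,\ell)$ if there is a surjection $H_1(B\setminus\Delta,T)\to\Lambda$, written $\gamma\mapsto[\gamma]$, such that
\[
[\gamma]\cdot[\gamma']=\pm\,\gamma\cdot\gamma',\qquad
\lambda\cdot[\gamma]=c_1\pa(\gamma),\qquad
\ell\cdot[\gamma]=c_2\pk(\gamma),
\]
for a fixed sign and fixed non-zero constants $c_1,c_2$.
\end{definition}

The kernel of this surjection is the radical of the product, and the sign is determined by the signature $(2,18)$.
Hence, two triples represented by the same $B$ are related by an isometry that matches the lines $\qq\lambda$ and the lines $\qq\ell$.

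Finally, we recall the dictionary with Kulikov surfaces from~\cite{GHK15,Eng18}.
Declare each triangle of the dual complex to be unimodular.
Glue two triangles $vv'v_1$ and $vv'v_2$ along $e=vv'$ so that
\begin{equation}\label{eq:gluing}
(v_1-v)+(v_2-v)=-(D_e^2)_{V_v}\,(v'-v).
\end{equation}
If $(V_v,D_v)$ is toric, then the affine structure extends over $v$, and the star of $v$ is the fan of $V_v$.
Blowing up one smooth point of the boundary turns $v$ into a focus-focus point of multiplicity one.
Its invariant line contains the corresponding ray.

Conversely, let $B$ be an integral tropical sphere.
The star of a lattice point $v$ determines a pair $(V_v,D_v)$.
It is toric if $v\notin\Delta$, and it is a toric pair blown up at one smooth boundary point if $v\in\Delta$.
Any gluing of these pairs according to the triangulation is a Kulikov surface.
We say that such a surface, or a Kulikov model with this central fiber, is {\em of type $B$}.
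It carries a class $\alpha_B\in\widetilde\Lambda$ of degree $\kappa_e$ on the double curves that correspond to segments of an edge $e$ of $\cP$, and of degree zero on the others.
The restriction of $\alpha_B$ to $V_v$ is as follows:
\begin{enumerate}
\item[(a)] if $v$ is a vertex of $\cP$, it is the pull-back of an ample class on the toric surface $\overline V_v$ given by the fan of $\cP$ at $v$;
\item[(b)] if $v$ is interior to an edge $e$ of $\cP$, it is $\kappa_e$ times the fiber of a ruling $V_v\to\pp^1$, for which the two double curves in the direction of $e$ are sections; and
\item[(c)] if $v$ is interior to a polygon, it is zero.
\end{enumerate}
In case (b), the fibers over $0$ and $\infty$ lie in $D_v$.
The other fibers are smooth, except for one fiber with two components when $v\in\Delta$.

\section{Toric degenerations and tropical spheres}\label{sec:kulikov}

In this section, we show that a projective toric degeneration gives a tropical sphere, and that a tropical sphere gives projective toric degenerations with arbitrary periods.
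We begin by computing the triple of a Kulikov model of type $B$.
The computation of $\lambda$ follows Engel and Friedman~\cite{EF21}; see also~\cite{AET23}.

\begin{lemma}\label{lem:bundle}
Let $M$ be a K3 surface.
Let $M^\circ\subset M$ be a compact submanifold that is a $2$-torus bundle over a sphere with holes $B^\circ$, with primitive fiber class $\delta$.
Let $\mathcal H$ be the local system of first homology groups of the fibers.
Assume that for each component $W$ of $M\setminus M^\circ$, the group $H_1(W,\zz)$ is torsion-free and $H_2(W,\zz)$ is generated by a fiber.
Then, sweeping out circles along twisted cycles gives a surjection $H_1(B^\circ,\mathcal H)\to\delta^\perp/\delta$ that preserves products up to a fixed sign.
\end{lemma}

\begin{proof}
The surface $B^\circ$ retracts onto a graph.
By the Serre spectral sequence, the quotient of $H_2(M^\circ,\zz)$ by the fiber class is $H_1(B^\circ,\mathcal H)$.
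By duality, $H_2(M,M^\circ)\simeq\bigoplus_W\Hom(H_2(W),\zz)$.
Thus, the image of $H_2(M^\circ)$ in $H_2(M)$ is $\delta^\perp$.
Two swept cycles meet only over the intersection points of their graphs.
Each such point contributes the intersection number of the two circles, with the appropriate sign.
\end{proof}

\begin{proposition}\label{prop:periods}
Let $\cY$ be a Kulikov model of type $B$.
There is a surjection $H_1(B\setminus\Delta,T)\to\Lambda$ that preserves products up to sign and satisfies
\[
\lambda\cdot[\gamma]=\pm\pa(\gamma)
\qquad\text{and}\qquad
\alpha\cdot[\gamma]=\pm\sum(\alpha\cdot D_e)\det(u_e,\xi)
\]
for all $\alpha\in\widetilde\Lambda$.
The sum runs over the crossings of $\gamma$ with the edges of the triangulation.
In particular, $B$ represents $(\Lambda,\lambda,\ell)$, where $\ell$ is the image of $\alpha_B$.
Furthermore, $\#\Delta=24$.
\end{proposition}

\begin{proof}
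Let $B^\circ$ be the complement of small disks around the lattice points.
It retracts onto the graph $G$ dual to the triangulation.
Let $c\colon\cY_t\to\cY_0$ be the Clemens map.
Its fiber over a smooth, double, or triple point is a point, a circle, or a $2$-torus, respectively.
The preimage of a double curve is the product of a $2$-torus and an interval.
Thus, the preimage $M^\circ$ of a regular neighborhood of the double locus is a torus bundle over $B^\circ$.
Its fiber class is $\pm\delta$, since $\delta$ is the pull-back of the generator of the second cohomology of the dual complex.

At a triple point $xyz=t$, the fiber is the torus $\arg x+\arg y+\arg z=\arg t$.
Barycentric coordinates on the corresponding triangle identify its first homology with $T$.
Along a double curve, the normal coordinates change by the powers of the curve coordinate that are prescribed by the self-intersection numbers.
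This is the rule~\eqref{eq:gluing}, so $\mathcal H\simeq T$.
The components of $\cY_t\setminus M^\circ$ are homotopy equivalent to the surfaces $V_v\setminus D_v$.
Up to homotopy, each is a torus if $v\notin\Delta$, and a torus with a disk attached along a primitive circle if $v\in\Delta$.
Comparing Euler characteristics gives $\#\Delta=24$.
Lemma~\ref{lem:bundle} gives a surjection $H_1(B^\circ,T)\to\Lambda$.
Small loops around non-singular lattice points lie in the radical, so it factors through $H_1(B\setminus\Delta,T)$.

Let $\arg t$ increase by $\theta$.
We move the torus over the point $b$, with barycentric coordinates $(b_1,b_2,b_3)$, by adding $\theta(b_1,b_2,b_3)$ to the three arguments.
By~\eqref{eq:gluing}, this rule is compatible across edges.
Hence, the monodromy of $M^\circ$ translates the fiber over $b$ by the class of $b$ modulo $T$.
It changes the cycle swept out along $\gamma$ by $\pm\pa(\gamma)\delta$.
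The monodromy acts on $\delta^\perp$ by $x\mapsto x+(x\cdot\lambda)\delta$, so we get the first formula.

For the second formula, we may assume that $\gamma$ lies in $G$.
Over $D_e$, the map $c$ collapses the circle of direction $u_e$.
Therefore, $c_*[\gamma]=\pm\sum\det(u_e,\xi)[D_e]$, and we conclude by the projection formula.
\end{proof}

For a surface of type $B$, the components of $D_v$ span $\Pic(V_v)\otimes\qq$ for every $v$.
Thus, a class in $\widetilde\Lambda$ is determined by its degrees on the double curves.
By Theorem~\ref{thm:FS}.(2), {\em every homomorphism $\widetilde\Lambda\to\cc^*$ is the period of a Kulikov surface of type $B$}.
In particular, Kulikov models of type $B$ exist.
The signs in Proposition~\ref{prop:periods} depend only on orientation conventions.
So, the proposition identifies the triples of all these models, compatibly with the maps from $\widetilde\Lambda$.
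We denote this common triple by $(\Lambda_B,\lambda_B,\ell_B)$.

The next proposition resolves a toric degeneration.
Closely related resolutions are constructed in~\cite{Gon26}.

\begin{proposition}\label{prop:resolution}
Let $(\cX,\cL)$ be a polarized toric degeneration.
After a finite base change, it has a crepant resolution that is a Kulikov model of type $B$, for some integral tropical sphere $B$.
The pull-back of $\cL$ has class $\alpha_B$.
The edges $e$ of $\cP$ correspond to the double curves $C$ of $\cX_0$, and $n_e=n(C)$.
\end{proposition}

\begin{proof}
The space $\cX$ is Gorenstein, and $\omega_\cX$ is trivial on each component of the normalization of $\cX_0$.
A generator of $\pi_*\omega_\cX$ does not vanish identically on the connected surface $\cX_0$.
Hence, it vanishes nowhere on $\cX_0$, and $K_\cX\sim0$.

A base change dilates the polygons of the corners and multiplies the exponent $k$ in~\eqref{eq:edge}.
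This exponent is the length of the edge corresponding to $C$ in the polygons at both ends of $C$.
Thus, we may assume that $k>n(C)$ and that each $f$ is a product of factors $z-z_i(t)$.
The two branches of $\cX_0$ along $C$ are not exchanged by monodromy, as we see near a corner.
We assign distinct interior lattice points of the edge to the $n(C)$ factors along $C$.

Write~\eqref{eq:edge} as $xy=f_1\cdots f_m$.
Here $k$ of the factors equal $t$, and they correspond in order to the unit segments of the edge.
Each factor $z-z_i(t)$ is inserted at its lattice point.
The charts
\[
u_jv_j=f_j,\qquad x=u_jf_1\cdots f_{j-1},\qquad y=v_jf_{j+1}\cdots f_m
\]
define a crepant resolution with reduced normal crossing central fiber.
Near the corners, we use the toric resolutions given by unimodular triangulations.
Away from the curves $z=z_i(t)$, all these resolutions restrict to the minimal resolution of the transversal $A_{k-1}$ singularity.
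So, they glue to a Kulikov model $\cY$, provided that the triangulation is chosen to be simplicial.

Its dual complex $B$ is the union of the polygons of the corners.
The components over the original components of $\cX_0$ are toric, since $f_1=f_m=t$.
The components over the corners are toric as well.
An interior lattice point of an edge gives a ruled surface with two boundary sections and two boundary fibers.
It has one further reducible fiber, with two components, exactly when a factor was assigned to that point.
After contracting one of these two curves, the pair is toric.
Thus, $B$ has $n(C)$ focus-focus points on the edge $e$ of $C$, with invariant line along $e$.
We set $\kappa_e=\cL\cdot C>0$.
These numbers are balanced, since they are the degrees of a line bundle on the boundary of a toric surface.
\end{proof}

Now, we reverse this construction.
The main point is that the contraction is toric for {\em every} gluing and {\em every} smoothing that keeps the line bundle.

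\begin{proposition}\label{prop:contraction}
Let $\cY$ be a Kulikov model of type $B$, and let $\cL$ be a line bundle on $\cY$ of class $\alpha_B$.
Then $\cL$ is semiample over $\dd$, and its ample model $\cX$ is a projective toric degeneration.
The double curves $C_e$ of $\cX_0$ correspond to the edges $e$ of $\cP$, and $n(C_e)=n_e$.
\end{proposition}

\begin{proof}
The proof has three steps.\\

\textit{Step 1:} In this step, we construct the contraction and describe its fibers.\\

The bundle $\cL$ is nef on $\cY_0$, and $\cL_t^2=\alpha_B^2>0$.
By Riemann--Roch and semicontinuity, one of $\cL^{\pm1}$ has a non-zero section.
Let $D$ be the horizontal part of its divisor.
Consider the Stein factorization of the normalization of $D$ over $\dd$.
It shows that, for $t$ small, every component of $D_t$ specializes to an effective cycle on $\cY_0$.
So, $\cL$ has non-negative degree on every component of $D_t$.
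This excludes $D_t\in|\cL_t^{-1}|$ and shows that $\cL_t$ is nef.
By Shepherd-Barron's theorem, $\cL$ is semiample.

Let $\phi\colon\cY\to\cX$ be the ample model.
It is crepant, so $\cX$ has rational singularities and $R^1\phi_*\oo_\cY=0$.
It follows that $\phi_*\oo_{\cY_t}=\oo_{\cX_t}$ for every $t$, including $t=0$.
Two points of $\cY_0$ have the same image if and only if they are joined by a chain of $\cL$-trivial curves.
By (a)--(c), the fibers over the non-normal locus of $\cX_0$ are of two kinds.
For each polygon $\sigma$, there is the union $N_\sigma$ of the strata given by the simplices not contained in $\partial\sigma$.
For each edge $e$, there is a family of chains of fibers of the rulings in (b), parametrized by $\cc^*$.
All other fibers are points.
Hence, the normalization of $\cX_0$ is the disjoint union of the surfaces $\overline V_v$, and they are glued along their toric boundaries.\\

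\textit{Step 2:} In this step, we study $\cX$ along the double curves.\\

Let $q\in C_e$ be the image of a chain.
A function on $\cY_0$ near $\phi^{-1}(q)$ is constant on the fibers of the rulings.
So, it is a pair of functions on the two end components that agree along the double curve.
Thus, $\cX_0$ has double normal crossings at $q$, and $\cX$ has the form~\eqref{eq:edge}.

Let $m$ be the order of $f(z,0)$ at $q$.
We compute the Euler characteristic of the part of $\cY_t$ over a small ball around $q$ in two ways.
Projecting to the $z$-line, we get $m$.
Using the Clemens map, we get the Euler characteristic of the part of $\phi^{-1}(q)$ in the smooth locus of $\cY_0$.
This is the number of reducible fibers in the chain.
Summing over $q$ gives $n(C_e)=n_e$.\\

\textit{Step 3:} In this step, we show that $\cX\to\dd$ is toric at $p=\phi(N_\sigma)$.\\

Near $N_\sigma$, the branches of $\cY_0$ are indexed by the lattice points $v$ of $\sigma$.
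We denote them by $V_v$.
For an integral affine function $m$ on $\sigma$, set $Z_m=\sum_vm(v)V_v$.
By~\eqref{eq:gluing}, the divisor $Z_m$ has degree zero on every double curve in $N_\sigma$.

Let $\widetilde U\to U_\sigma$ be the resolution given by the triangulation, and let $F$ be its fiber over the fixed point.
The spaces $N_\sigma$ and $F$ are glued from the same toric varieties, by maps that differ by torus translations.
Hence, they are homeomorphic, compatibly with their strata.
We have $H^2(F,\zz)=H^2(\widetilde U,\zz)=\Pic(\widetilde U)$ (see~\cite[Section 3.4]{Ful93}).
A class in this group is determined by its degrees on the compact invariant curves.
Thus, $c_1(Z_m)$ vanishes in $H^2(N_\sigma,\zz)$.
As $R^1\phi_*\oo_\cY=0$, the exponential sequence shows that $Z_m$ is the divisor of a meromorphic function $\chi^m$ near $N_\sigma$.
We choose these functions multiplicatively in $m$, with $\chi^1=t$.

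The functions $\chi^m$ define a holomorphic map from a neighborhood of $N_\sigma$ to $\widetilde U$, under which the toric divisors pull back to the $V_v$.
Consider a closed stratum in $N_\sigma$, and let $m$ vanish on its simplex.
The restriction of $\chi^m$ to the stratum has the same divisor as the corresponding character.
So, the stratum maps isomorphically onto the corresponding stratum of $F$.
Therefore, our map is a local isomorphism at each point of $N_\sigma$, and it sends $N_\sigma$ bijectively onto $F$.
It identifies neighborhoods of $N_\sigma$ and $F$.
Taking rings of functions, we get $(\cX,p)\simeq(U_\sigma,0)$ with $t=t_\sigma$.
\end{proof}

\begin{proposition}\label{prop:realization}
Let $B$ be an integral tropical sphere.
Let $u\colon\dd\to\Hom(\Lambda_B,\cc^*)$ be holomorphic with $u(t)(\ell_B)=1$ for all $t$.
Then, there is a toric degeneration, polarized by a positive multiple of $\ell_B$, with period $t^{\lambda_B}u(t)$ and with $n(C_e)=n_e$.
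\end{proposition}

\begin{proof}
We drop the subscript $B$ from the triple.
Choose a Kulikov surface of type $B$ whose period is the composition of $\widetilde\Lambda\to\lambda^\perp$ with $u(0)$.
It is $d$-semistable, so we have the deformation of Theorem~\ref{thm:FS}.(3).
By the implicit function theorem, there is a function $w(s,t)$ with $w(0,0)=0$ such that $\Phi(s,w(s,t))$ and $u(t)$ agree on $\lambda^\perp$.
Write $\Lambda=\lambda^\perp\oplus\zz x_0$ as a group, with $k=\lambda\cdot x_0>0$.
Taking $k$-th roots, we see that
\[
s^k\,\Phi(s,w(s,t))(x_0)=t^k\,u(t)(x_0)
\]
has a solution $s(t)$ with a simple zero at $t=0$.
The arc $(s(t),w(s(t),t))$ gives a Kulikov model $\cY$ of type $B$ with period $t^\lambda u(t)$.

Lift $\alpha_B$ to $H^2(\cY,\zz)$.
As $\Psi(t)(\ell)=1$, its product with $\Omega_t$ is a constant integer.
Changing the lift by a multiple of $\delta$, we make this integer zero.
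The image of the lift in $H^2(\cY,\oo_\cY)$ is then a section of the line bundle $R^2\pi_*\oo_\cY$ that vanishes on $\dd^*$.
Hence, the lift is the class of a line bundle, and Proposition~\ref{prop:contraction} applies.
\end{proof}

We obtain the obstruction by choosing the most special period.

\begin{corollary}\label{cor:roots}
Let $B$ be an integral tropical sphere.
The roots of $\Lambda_B$ orthogonal to $\lambda_B$ and $\ell_B$ form a root system isomorphic to $\bigoplus_{n_e\geq2}A_{n_e-1}$.
\end{corollary}

\begin{proof}
Call this root system $R$.
Let $\cX$ be the degeneration given by Proposition~\ref{prop:realization} for $u=1$.
Then all of $\lambda_B^\perp$ lifts isometrically to the Picard lattice of the resolution of $\cX_t$.
So, $R$ embeds in the set of roots of this lattice that are orthogonal to the polarization.
The latter is the sum of the root systems of the Du Val points of $\cX_t$.
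By~\eqref{eq:edge}, the points near $C_e$ have types $A_{m_i-1}$ with $\sum_i m_i\leq n_e$.
We conclude that $\#R\leq\sum_en_e(n_e-1)$.

Conversely, let $v_1,\dots,v_{n_e}$ be the singular points of $B$ on $e$, in order.
Let $E_j^-$ and $E_j^+$ be the components of the reducible interior fiber of $V_{v_j}$ that meet the previous and the next component along $e$, respectively.
Let $r_j\in\widetilde\Lambda$ be the sum of $E_j^+$, of $E_{j+1}^-$, and of one fiber in each component between them.
Then $r_j^2=-2$, $r_j\cdot r_{j+1}=1$, and $r_j\cdot\alpha_B=0$.
All other products vanish, including those between different edges.
By Theorem~\ref{thm:FS}.(1), $R$ contains $\bigoplus A_{n_e-1}$, which has $\sum_en_e(n_e-1)$ elements.
\end{proof}

\section{Tropical spheres from elliptic K3 surfaces}\label{sec:elliptic}

In this section, we prove the converse of Corollary~\ref{cor:roots} and deduce the main theorem.
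The affine structure and the convex potential in Step 1 below are classical; they describe the collapsed limits in~\cite{GW00,OO21}.
Our task is to replace them by polyhedral data without changing their periods.

\begin{theorem}\label{thm:sphere}
Let $\Lambda$ be even unimodular of signature $(2,18)$, and let $\lambda,\ell\in\Lambda$ be orthogonal vectors of positive square.
Assume that the roots orthogonal to $\lambda$ and $\ell$ form a root system of type $A$.
Then $(\Lambda,\lambda,\ell)$ is represented by an integral tropical sphere.
\end{theorem}

\begin{proof}
We proceed in six steps.\\

\textit{Step 1:} In this step, we construct an affine sphere with a multivalued convex function.\\

Choose $c>0$ with $c^2\ell^2=\lambda^2$.
There is a K3 surface $S$ with $H^2(S,\zz)=U\oplus\Lambda$ and with a holomorphic $2$-form $\Omega$ of class $\lambda+ic\ell$.
After changing the marking by reflections and a sign, $U$ is spanned by the fiber and a section of an elliptic fibration $S\to B=\pp^1$.
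The roots orthogonal to $\lambda$ and $\ell$ form the root system of its reducible fibers.
By assumption, every singular fiber has type $I_n$, $II$, $III$, or $IV$.

For a flat family of $1$-cycles $\xi$ in the smooth fibers, integration of $\Omega$ along $\xi$ gives a holomorphic $1$-form $da_\xi$ on the base.
Choose a local basis $\xi_1,\xi_2$, write $a=a_{\xi_1}$ and $a'=a_{\xi_2}$, and order the basis so that $\tau=da'/da$ has $\im\tau>0$.
The functions $z=\re a$ and $w=\re a'$ are the coordinates of an affine structure, which we orient by $dz\wedge dw$.
We identify the first homology of the fibers with $T$ by the rule $\det(\xi,\cdot)=\re da_\xi$.
The form
\begin{equation}\label{eq:phi}
d\varphi=c^{-1}\big(\im a'\,dz-\im a\,dw\big)
\end{equation}
is closed, since its differential is $c^{-1}\im(da'\wedge da)=0$.
It defines a multivalued function $\varphi$, whose branches differ by affine functions.
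We have $d\varphi(\xi)=c^{-1}\im a_\xi$.
The Hessian of $\varphi$ is $c^{-1}\im\tau\,|da|^2$, so $\varphi$ is strictly convex.
For a twisted cycle $\gamma$ that avoids the singular fibers, we obtain
\begin{equation}\label{eq:S-periods}
\lambda\cdot[\gamma]=\pm\int_\gamma\det(\xi,db)
\qquad\text{and}\qquad
\ell\cdot[\gamma]=\pm\int_\gamma d\big(d\varphi(\xi)\big).
\end{equation}

\textit{Step 2:} In this step, we describe the affine structure near the image $p$ of a singular fiber.\\

We normalize $a$ and $a'$ to vanish at $p$.

\textit{Case 2.1:} The fiber has type $I_n$.

Let $\xi_1$ be the vanishing cycle.
Then $a$ is a local coordinate at $p$, and $a'=\frac{n}{2\pi i}a\log a+h(a)$ with $h$ holomorphic.
For fixed $z$, the function $w$ is strictly decreasing in $\im a$, with derivative $-\im\tau$.
Cut along the negative imaginary axis.
Across the cut, $w$ changes by $\pm nz$, which vanishes there.
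Thus, $(w,z)$ is a homeomorphism near $p$, and it sends the cut to $\{z=0,w>0\}$.
Continuing $w$ across the cut from $\{z>0\}$ gives $w-nz$ on $\{z<0\}$.
So, $w+n\max(0,-z)$ is affine across the cut.
This is the model~\eqref{eq:ff} of multiplicity $n$.

\textit{Case 2.2:} The fiber has type $II$, $III$, or $IV$.

We set $k=1$, $2$, or $3$, respectively, so that the fiber has Euler characteristic $k+1$.
Let $C_k$ be the plane $\rr^2$ with the following affine structure outside the origin.
Across the positive $x_1$-axis, we use the chart $(x_1+k\max(0,x_2),x_2)$.
Across the positive $x_2$-axis, we use the chart $(x_1,x_2+\max(0,x_1))$.
Elsewhere, we use the standard chart.
We claim that $(B,p)$ is isomorphic to $(C_k,0)$.

Let $\nu$ be a local coordinate at $p$.
The fibration acquires good reduction after extracting a root of $\nu$ of order $6$, $4$, or $3$.
Rescaling the Weierstrass equation, we get $da=(c_1+o(1))\,d\zeta$ and $da'=(c_2+o(1))\,d\zeta$, where $\zeta=\nu^{1-(k+1)/12}$ and $\im(c_2/c_1)>0$.
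Let $A$ be the real linear isomorphism $\zeta\mapsto(\re c_1\zeta,\re c_2\zeta)$.
Then $A^{-1}(z,w)$ descends to a self-map of the Euclidean cone with coordinate $\zeta$, whose derivative tends to the identity at the apex.
It is a homeomorphism near the apex.
Hence, $(B,p)$ is a Euclidean cone of angle $2\pi(1-\frac{k+1}{12})$ with a parallel lattice.

Now develop $C_k$ counterclockwise from the positive $x_2$-axis.
The four half-axes go to the rays through $e_2,-e_1,-e_2,e_1$, and then the first two return as $ke_1+e_2$ and $(k-1)e_1+e_2$.
So, the holonomy has trace $2-k$, and the total turn lies between $\pi$ and $2\pi$.
Thus, $C_k$ is a Euclidean cone of angle $5\pi/3$, $3\pi/2$, or $4\pi/3$, as is $(B,p)$.
A lattice invariant under a rotation of order $6$, $4$, or $3$ is unique up to similarity.
This proves the claim.

In both cases, the form~\eqref{eq:phi} is single-valued near $p$, and its coefficients tend to zero at $p$.
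So, it has a single-valued continuous primitive $\varphi_p$ with $\varphi_p(p)=0$.
Along each ray from $p$, the function $\varphi_p$ is strictly convex with initial slope zero.
Fix $\epsilon>0$ so small that the sets $D_p=\{\varphi_p\leq3\epsilon\}$ are disjoint closed disks inside these local models.\\

\textit{Step 3:} In this step, we modify the affine structure and choose a piecewise affine convex function $h_p$ on each $D_p$.\\

On the universal cover of the smooth locus, deck transformations act on $d\varphi$ by integral linear maps followed by translations.
The translations form a cocycle, whose class is rational by~\eqref{eq:S-periods}.
After adding a linear function to $\varphi$, they are all rational.
We call a local function {\em admissible} if it differs from one of these branches by an affine function of rational slope.

The function $\varphi_p$ is single-valued.
Hence, if it differs from an admissible function by the slope $m$, and $M$ is the monodromy around $p$, then $(M-1)m$ is rational.
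In Case 2.2, this shows that $\varphi_p$ is admissible.
In Case 2.1, it shows that $\varphi_p-\eta z$ is admissible for all $\eta$ in some coset of $\qq$ in $\rr$.

In Case 2.1, we choose small $\eta_1<\eta_2$ in this coset and set
\[
h_p=\epsilon+\max(\eta_1z,\eta_2z).
\]
In Case 2.2, we choose points $p_1$ and $p_2$ on the positive $x_1$-axis and the positive $x_2$-axis, inside $\{\varphi_p<\epsilon/4\}$.
We use the standard chart of $\rr^2$ along the segments $[0,p_1)$ and $[0,p_2)$.
The origin becomes non-singular, while $p_1$ and $p_2$ become focus-focus points of multiplicities $k$ and $1$.
We choose a small rational $\eta>0$ and set
\[
h_p=\epsilon+\eta\max(0,-x_1,-x_2).
\]
Near the positive $x_1$-axis, this function depends only on $x_2$, which is affine in both charts.
The analogous statement holds near the positive $x_2$-axis.
Thus, $h_p$ is convex.

In both cases, we may assume that $|h_p-\epsilon|<\epsilon/4$ on $D_p$.
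The domains of linearity of $h_p$ are convex sectors at $p$.
Near each focus-focus point, $h_p$ depends only on the invariant coordinate and bends along the invariant line.
Finally, we split each focus-focus point into nearby points of multiplicity one, and we call the resulting set $\Delta$.
All these changes take place inside the sets $\{\varphi_p<\epsilon/4\}$.\\

\textit{Step 4:} In this step, we construct the decomposition $\cP$ and the weights $\kappa_e$.\\

Let $K\subset K'$ be the complements of $\bigcup_p\{\varphi_p<\epsilon/2\}$ and of $\bigcup_p\{\varphi_p<\epsilon/3\}$, respectively.
For $q\in K'$ and $b$ near $q$, set
\[
\beta_q(b)=\varphi(b)-\varphi(q)-d\varphi_q(b-q).
\]
This does not depend on the branch of $\varphi$.
Fix a Riemannian distance $d$ near $K'$.
There are constants $r,c_3,c_4>0$ such that the $r$-ball around each $q\in K'$ lies in a convex affine chart untouched by Step 3, and $c_3d(q,b)^2\leq\beta_q(b)\leq c_4d(q,b)^2$ on this ball.

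The gradient of $\varphi$ is a local diffeomorphism.
So, the points at which admissible functions have rational slope are dense.
Choose a finite set $Q\subset K'$ of such points that is $\varrho$-dense in $K'$.
Near $K$, define
\[
\varphi'(b)=\varphi(b)-\min\{\beta_q(b)\mid q\in Q,\ d(q,b)<r\}.
\]
For $\varrho$ small, we have $0\leq\varphi-\varphi'<\epsilon/4$, and the minimum is attained only at points with $d(q,b)<r/2$.
Thus, $\varphi'$ is locally a maximum of finitely many tangent functions of $\varphi$.

Let $\varphi'_p$ be the branch of $\varphi'$ corresponding to $\varphi_p$.
Define $\varphi''$ to be $\varphi'$ outside the disks, $\max(\varphi'_p,h_p)$ on $D_p\cap K$, and $h_p$ on $D_p\setminus K$.
These definitions are compatible, as $\varphi'_p<h_p$ near $\{\varphi_p=\epsilon/2\}$ and $\varphi'_p>h_p$ near $\partial D_p$.
The multivalued function $\varphi''$ is convex and piecewise affine, and $\varphi''-\varphi$ is single-valued.
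By our choices, all jumps of $d\varphi''$ are rational covectors.

Consider the closure of a connected domain of linearity of $\varphi''$.
A tangent function of $\varphi_p$ takes a negative value at $p$, so it is never a linear piece of $h_p$.
If the domain belongs to a tangent function, then it lies in a convex chart on which $\varphi''$ is convex.
If it belongs to $h_p$, then it is a compact, connected, and locally convex subset of one sector.
In either case, it is a convex polygon.
At each non-singular point, these polygons form the normal fan of the convex hull of the slopes of $\varphi''$.
So, they give a cell decomposition $\cP$.
By Step 3, each point of $\Delta$ is interior to an edge along its invariant line.
Write the jump of $d\varphi''$ across an edge $e$ as $\kappa_e\det(u_e,\cdot)$.
The numbers $\kappa_e$ are positive, rational, and balanced.
Hence, $B$ is a tropical sphere.\\

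\textit{Step 5:} In this step, we show that $B$ represents $(\Lambda,\lambda,\ell)$.\\

Over the interior of each $D_p$, we perturb $S\to B$ to a smooth Lefschetz fibration with irreducible nodal fibers (see~\cite[Part II]{Moi77}).
A fiber $I_n$ splits into $n$ fibers with the same vanishing cycle.
A fiber as in Case 2.2 splits into $k+1$ fibers, which factor its monodromy into $k+1$ positive Dehn twists.
The $k+1$ points of $\Delta\cap D_p$ factor the same matrix into Dehn twists of a common sign.
This sign is positive, since $k+1\neq-(k+1)$ in the abelianization $\zz/12$ of ${\rm SL}_2(\zz)$.
The abelianization also shows that both factorizations are as short as possible.
By~\cite{CV09}, any two shortest factorizations of a Kodaira monodromy matrix into positive Dehn twists are related by Hurwitz moves.
So, we may compose with a diffeomorphism of $D_p$ that fixes its boundary, and assume the following.
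The singular fibers lie over $\Delta$, and the identification of the homology of the fibers with $T$ extends to $B\setminus\Delta$.
Lemma~\ref{lem:bundle} gives a surjection $H_1(B\setminus\Delta,T)\to\Lambda$ that preserves products up to sign.

We record a formula for $\pa$.
The part of $\gamma$ inside a polygon has endpoints $b_j$ on the boundary, with outgoing vectors $\xi_j$ that add up to zero.
It contributes
\begin{equation}\label{eq:contribution}
\textstyle\sum_j\det(\xi_j,b_j)
\end{equation}
to $\pa(\gamma)$.
If we move a crossing point along its edge $e$, the two adjacent contributions change by opposite amounts.
Indeed, $\det(\xi,u_e)$ is the same on both sides of $e$.
So, in~\eqref{eq:contribution} we may replace each crossing point by any point of its edge.

We claim that $\lambda\cdot[\gamma]=\pm\pa(\gamma)$ and $\ell\cdot[\gamma]=\pm\pk(\gamma)$ for all $\gamma$.
The rational coinvariants of $T$ on $\partial D_p$ and on $D_p\setminus\Delta$ agree.
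By Mayer--Vietoris, it suffices to treat cycles that lie outside all the disks or inside one of them.

Let $\gamma$ lie outside the disks.
As $\varphi''-\varphi$ is single-valued, the net changes of $d\varphi(\xi)$ and $d\varphi''(\xi)$ along $\gamma$ agree.
The latter is $\pk(\gamma)$, so the claim follows from~\eqref{eq:S-periods}.

Let $\gamma$ lie in $D_p$.
Then $[\gamma]$ is a combination of components of a fiber of $S$, so $\Omega\cdot[\gamma]=0$.
We have $\pk(\gamma)=0$, since $\varphi''$ is single-valued on $D_p$.
We may shrink $\gamma$ into $D_p\setminus K$, where every edge passes through $p$.
Replacing all crossing points by $p$ in~\eqref{eq:contribution}, we get $\pa(\gamma)=0$.
This proves the claim.\\

\textit{Step 6:} In this step, we make $B$ integral.\\

We vary the lattice lengths of the edges.
We keep their directions, the fans at the vertices, the numbers $n_e$, and the weights $\kappa_e$.
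The polygons close up if and only if the lengths satisfy certain linear equations with integer coefficients.
Every positive solution defines a tropical sphere with the same group $H_1(B\setminus\Delta,T)$, the same product, and the same form $\pk$.
Replacing the crossing points by vertices in~\eqref{eq:contribution}, we see that each $\pa(\gamma)$ is an integral linear function of the lengths.
By Step 5, its present value is an integer.
Hence, the solutions with the same form $\pa$ are a rational affine subspace.
This subspace contains a positive point, so it contains a positive rational point.
We take this point, dilate, slide $\Delta$ to lattice points, and rescale the weights.
The result is an integral tropical sphere that represents $(\Lambda,\lambda,\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The root system does not change under base change or under passing to a projective toric model.
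So, (1) implies (2) by Proposition~\ref{prop:resolution} and Corollary~\ref{cor:roots}.

Assume (2).
By Theorem~\ref{thm:sphere}, the triple $(\Lambda,\lambda,\ell)$ of $(\cX,\cL)$ is represented by an integral tropical sphere $B$.
By Proposition~\ref{prop:periods}, there is an isometry $g\colon\Lambda\to\Lambda_B$ with $g(\lambda)\in\qq\lambda_B$ and $g(\ell)\in\qq\ell_B$.
Replacing $g$ by $-g$, we may assume that $g(\ell)\in\qq_{>0}\ell_B$.
Changing the sign of $(\delta,\lambda)$, we may assume that $g(\lambda)\in\qq_{>0}\lambda_B$.
A dilation of $B$ multiplies $\lambda_B$ by the same factor.
So, after a base change of $\cX$ and a dilation of $B$, we have $g(\lambda)=\lambda_B$.

Now $\Psi(t)\circ g^{-1}=t^{\lambda_B}u(t)$, with $u$ holomorphic and $u(t)(\ell_B)=1$.
Proposition~\ref{prop:realization} gives a polarized toric degeneration with this period.
By Lemma~\ref{lem:torelli}, it is a projective toric model of $(\cX,\cL)$ after a further base change.
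Here we use that Definition~\ref{def:toric} is stable under base change.
\end{proof}

\section{Picard ranks and configurations}\label{sec:applications}

In this section, we prove Theorem~\ref{thm:picard}, Theorem~\ref{thm:partition}, and Corollary~\ref{cor:reflexive}.
First, we remove the polarization from the criterion.
Let $\cX$ be a projective Type III degeneration with generic Picard lattice $P$.
After a base change, the classes of $P$ come from divisors on $\cX$.
They are then monodromy invariant.
As $P$ is non-degenerate, it embeds in $\lambda^\perp\subset\Lambda$.
Let $R(\cX)$ be the set of roots of $\Lambda$ orthogonal to $\lambda$ and $P$.

\begin{proposition}\label{prop:unpolarized}
A projective Type III degeneration $\cX$ is birational, after a finite base change, to a projective toric degeneration if and only if $R(\cX)$ is of type $A$.
\end{proposition}

\begin{proof}
Let $(\cX',\cL')$ be a polarized toric degeneration birational to $\cX$.
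The two families of minimal resolutions agree over a small punctured disk, and the class of $\cL'$ lies in $P$.
Thus, $R(\cX)\subset R(\cX',\cL')$, which is of type $A$ by Theorem~\ref{thm:main}.

Conversely, replace $\cX$ by a smooth projective model whose fibers over $\dd^*$ are smooth K3 surfaces.
The relatively ample $\qq$-divisors give a non-empty open subset of $P\otimes\qq$.
The lattice $\lambda^\perp$ is hyperbolic, so the hyperplanes orthogonal to its roots are locally finite in the positive cone.
Choose a polarization $\cL$ that lies only on those hyperplanes that contain $P$.
Then $R(\cX,\cL)=R(\cX)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:picard}]
If $P$ has rank $\rho$, then $R(\cX)$ has rank at most $19-\rho$.
For $\rho\geq16$, it cannot contain $D_4$.
This proves (1).

For (2), write $\Lambda=U\oplus U\oplus E_8\oplus E_8$.
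Choose $\lambda$ of square $2$ in the first summand, a primitive $\ell$ of square $2d$ in the second, and a copy of $D_4$ in $E_8$.
The orthogonal complement of $\lambda$ and $D_4$ has signature $(1,14)$.
Let $P$ be a primitive sublattice of it, of rank $\rho$, that contains $\ell$.
Choose $u\in\Hom(\Lambda,\cc^*)$ with kernel $P$.
Lemma~\ref{lem:families} gives a degeneration $\cX$ of degree $2d$ with generic Picard lattice $P$.
We have $D_4\subset R(\cX)$, and we conclude by Proposition~\ref{prop:unpolarized}.
\end{proof}

The following lemma is a standard count of Hurwitz parameters (cf.~\cite{Klo07}).

\begin{lemma}\label{lem:semistable}
Let $R$ be the set of roots of $\Lambda$ orthogonal to some positive definite plane in $\Lambda\otimes\rr$.
If $R$ is of type $A$, then it is the root system of the reducible fibers of an elliptic K3 surface with a section, all of whose singular fibers are of type $I_n$.
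\end{lemma}

\begin{proof}
Let $r$ be the rank of $R$.
The periods in $\Lambda\otimes\cc$ whose set of orthogonal roots is exactly $R$ form a non-empty manifold of dimension $18-r$.
Each of them gives an elliptic K3 surface with a section and with root system $R$.
Each surface arises from countably many periods.
It suffices to show that the surfaces with an additive fiber depend on fewer than $18-r$ parameters.

Assume that there are $a$ multiplicative fibers, and $b_2,b_3,b_4$ fibers of types $II$, $III$, $IV$.
Let $b=b_2+b_3+b_4\geq1$.
Counting Euler characteristics gives $18-r=a+2b-6$.
As there are no starred fibers, the surface is determined by its $j$-map and by the positions and types of its singular fibers.
If $j$ is constant, then $a=0$ and $b\geq6$, and there are at most $b-3<2b-6$ parameters.
Otherwise, $j$ has degree $m=24-2b_2-3b_3-4b_4$.
The number of points over $0$, $1728$, and $\infty$ is at most
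\[
\Big(b_2+b_4+\frac{m-b_2-2b_4}{3}\Big)+\Big(b_3+\frac{m-b_3}{2}\Big)+a=m+a+b-4.
\]
By the Riemann--Hurwitz formula, $j$ has at most $a+b-6$ other branch points.
These determine $j$ up to finitely many choices, and $a+b-6<a+2b-6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
The first statement follows from Proposition~\ref{prop:resolution} and Corollary~\ref{cor:roots}.
By Proposition~\ref{prop:periods}, we have $\sum_Cn(C)=24$.
Hence, the configuration and the root system determine each other.
The same holds for the fibers $I_{n_1},\dots,I_{n_s}$ of a semistable elliptic K3 surface and its root system $\bigoplus A_{n_i-1}$.
By Lemma~\ref{lem:semistable}, every configuration comes from such a surface.

Conversely, consider a semistable elliptic K3 surface with a section and with root system $R\subset U^\perp=\Lambda$.
The positive definite planes in $R^\perp\otimes\rr$ that are orthogonal to no further root form an open set, which contains the period plane of the surface.
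Choose a rational plane in this set, and an orthogonal basis $\lambda,\ell\in\Lambda$ of it.
Lemma~\ref{lem:families} gives a polarized degeneration with root system $R$.
By Theorem~\ref{thm:main}, it has a projective toric model after base change.
This model has the required configuration.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reflexive}]
Consider the Gorenstein toric Fano threefold of the polytope.
Let $s_0$ be the anticanonical section that defines the toric boundary, and let $s$ be a general anticanonical section.
The pencil $s_0+ts=0$ is a projective toric degeneration of K3 surfaces (see~\cite[Proposition 2.16]{Gro05}).
Its double curves $C_E$ correspond to the edges $E$.
Along $C_E$, the threefold is given by $xy=v^{|E^*|}$, and $s_0$ is a unit multiple of $v$.
The section $s$ has $|E|$ zeros on $C_E$.
Eliminating $v$, we get $n(C_E)=|E|\,|E^*|$.
Now apply Theorem~\ref{thm:partition}.
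\end{proof}

\section{Examples and questions}\label{sec:examples}

We conclude with an explicit counterexample, a discussion of non-projective models, and two problems that remain open.

\begin{example}\label{ex:quartic}
Let $V=\{F_3=0\}\subset\pp^3$ be a smooth cubic surface.
Let $\{x_0=0\}$ be a tangent plane that cuts out an irreducible nodal cubic $C$.
For a very general quartic $G_4$, consider the pencil
\[
\cX=\{x_0F_3+tG_4=0\}\subset\pp^3\times\dd.
\]
By the Noether--Lefschetz theorem, it has generic Picard rank one.
We show that it is of Type III, and that no base change of it is birational to a projective toric degeneration.

Near the node of $C$, the threefold $\cX$ is smooth, and $\cX_0$ is given by $x(x-yz)=0$.
Elsewhere, $\cX_0$ has normal crossings.
By inversion of adjunction, the pair $(\cX,\cX_0)$ is log canonical.
The blow-up with weights $(2,1,1)$ extracts a log canonical place, which meets the two branches transversally at a common point.
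Thus, the essential skeleton has dimension two, and the monodromy is maximally unipotent by~\cite[Theorem 4.1.10]{NX16}.

The image of $H_2(V\setminus C,\zz)$ in $H_2(V,\zz)$ is $C^\perp\simeq E_6$.
The morphism $\pi$ is smooth along $V\setminus C$.
So, cycles in $V\setminus C$ move to monodromy invariant cycles in $\cX_t$.
They keep their intersection numbers and are orthogonal to the hyperplane class.
Therefore, $E_6\subset R(\cX)$, and Proposition~\ref{prop:unpolarized} applies.
\end{example}

\begin{example}\label{ex:nonproj}
Every projective Type III degeneration, including the previous one, is bimeromorphic after base change to a toric degeneration that need not be projective.
This is probably known to experts.

Start with a Kulikov model $\cY$, which exists after base change~\cite{Kul77,PP81}.
By~\cite[Proposition 1.3]{GHK15}, after blowing up nodes of $D_v$, each pair $(V_v,D_v)$ has a birational morphism to a toric pair that is an isomorphism on the boundary.
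Make a base change of large degree.
Resolve it by a unimodular triangulation that contains the required primitive segments at each original vertex.
The new components are toric, so we may assume that every component has such a morphism.

These morphisms glue to $\phi_0\colon\cY_0\to X_0$, where $X_0$ is a normal crossing union of toric surfaces.
The Mayer--Vietoris resolution of $\oo_{\cY_0}$ shows that $\phi_{0*}\oo_{\cY_0}=\oo_{X_0}$ and $R^1\phi_{0*}\oo_{\cY_0}=0$.
Under these two conditions, $\phi_0$ extends to a morphism from $\cY$ to a deformation $\cX'$ of $X_0$ (see~\cite[Proposition 11.4]{KM92}).
This morphism is an isomorphism over all but finitely many points of $X_0$, and in particular over the triple points.
Thus, $\cX'$ is a toric degeneration.
\end{example}

\begin{example}
The anticanonical polytopes of $\pp^3$, $\pp(1,1,1,3)$, and $\pp(1,6,14,21)$ give the configurations
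\[
(4,4,4,4,4,4),\qquad(6,6,6,2,2,2),\qquad\text{and}\qquad(7,7,3,3,2,2).
\]
The polytope of $(\pp^1)^3$ gives twelve parts equal to $2$.
On the other hand, a root system in $\{\lambda,\ell\}^\perp$ has rank at most $18$.
So, no projective toric degeneration of K3 surfaces has its $24$ points on fewer than six double curves.
\end{example}

The approximation in the proof of Theorem~\ref{thm:sphere} gives no control on the number of polygons or on their denominators.

\begin{question}
Is there an effective bound, in terms of $\lambda^2$ and $\ell^2$, for the degree of the base change in Theorem~\ref{thm:main}?
\end{question}

Our obstruction uses the Riemann--Roch theorem on a K3 surface to turn a root into a curve.
We do not know a substitute for this in higher dimensions.

\begin{question}
Does the existence of a projective toric model of a polarized maximally unipotent degeneration of Calabi--Yau threefolds depend only on the polarized deformation type of the family over $\dd^*$?
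\end{question}

\end{document}
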